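\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\G}{\mathcal{G}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{Uniqueness, Nondegeneracy and Convexity\\
for an Elliptic Problem in Dimension Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.-}
We study the Dirichlet problem for $-\Delta u+\la u=u^p$ in a smooth bounded convex domain of
$\R^2$. For every $p>1$ and every $\la\ge0$ we prove that the least energy solution is unique and
nondegenerate, and that $u^{-(p-1)/2}$ is strictly convex. When the boundary has positive curvature,
we also prove that no other positive solution is free of interior local minima.

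\noindent{\bf Classification AMS:}\quad 35J61, 35A02, 35E10, 52A10
\par}

\section{Introduction and Main Results}

This paper is concerned with the problem
$$
(P_{\la,p})\quad\left\{
\begin{array}{cl}
-\Delta u+\la u=u^p&\mbox{in }\Om,\\
u>0&\mbox{in }\Om,\\
u=0&\mbox{on }\partial\Om,
\end{array}\right.
$$
where $\Om\subset\R^2$ is a smooth ($C^\infty$) bounded domain, $\la\ge0$ and $p>1$. A
\emph{least energy solution} is a solution which minimizes
$$
J_\la(w)=\frac{\int_\Om|\nabla w|^2+\la\int_\Om w^2}{\big(\int_\Om|w|^{p+1}\big)^{2/(p+1)}}
$$
on $H^1_0(\Om)\setminus\{0\}$. Such a solution always exists. A solution $u$ is \emph{nondegenerate}
if $L=-\Delta+\la-pu^{p-1}$ has trivial kernel in $H^1_0(\Om)$.

El Mehdi and Grossi \cite{EG} studied least energy solutions for fixed $\la$ and large $p$, by means
of the limit problem $-\Delta U=e^U$. In convex domains they obtained a single critical point and
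star shaped superlevel sets. In domains which are symmetric and convex with respect to both axes they
obtained nondegeneracy. They did not prove uniqueness.

The case $\la=0$ is now completely understood.

\begin{thm}[\cite{L}, \cite{BF}, \cite{CLPZZ}, \cite{BCDT}]\label{t:known}
Let $\Om$ be convex and $p>1$. Then $(P_{0,p})$ has exactly one solution $u$. It is nondegenerate,
and $u^{-(p-1)/2}$ is convex.
\end{thm}

For least energy solutions this is due to Lin \cite{L}, and to Brasco and Franzina \cite{BF} for
general convex sets. For arbitrary solutions, uniqueness was known in symmetric domains
\cite{D}, \cite{DGP} and for large $p$ \cite{DGIP}. It was recently proved in general by Chen, Luo,
Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}.

The proofs in \cite{L}, \cite{CLPZZ} and \cite{BCDT} use the scaling invariance of the equation,
which is lost when $\la>0$. In that case uniqueness holds in a disc \cite{GNN}, \cite{K}. In convex
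domains, Gallo, Mosconi and Squassina \cite{GMS} constructed one solution for which $u^{-(p-1)/2}$ is
convex. They left open whether it has least energy, and whether the least energy solution is unique
(\cite[Remark 1.7]{GMS}). Our main result settles these questions in smooth planar domains, for the
whole range of the parameters.

\begin{thm}\label{t:main}
Let $\Om$ be a smooth bounded convex domain of $\R^2$, $p>1$ and $\la\ge0$. Then\\
\textbf{i.} $(P_{\la,p})$ has exactly one least energy solution $u$.\\
\textbf{ii.} $u$ is nondegenerate.\\
\textbf{iii.} The Hessian of $u^{-(p-1)/2}$ is positive definite in $\Om$. In particular $u$ has a
single critical point $x_0$, its superlevel sets at positive levels are strictly convex, and
$(x-x_0)\cdot\nabla u(x)<0$ in $\Om\setminus\{x_0\}$.
\end{thm}

Thus, in convex domains, the qualitative results of \cite{EG} need neither a large exponent nor
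symmetry. (The nondegeneracy theorem of \cite{EG} also covers some nonconvex symmetric domains, which
we do not treat.) Our second result concerns solutions of arbitrary energy.

\begin{thm}\label{t:all}
Assume in addition that $\partial\Om$ has positive curvature. If a solution of $(P_{\la,p})$ has no
local minimum point in $\Om$, then it is the least energy solution.
\end{thm}

If $\Om$ is also symmetric with respect to both axes, every solution satisfies $x_iu_{x_i}<0$ for
$x_i\ne0$, by \cite{GNN}. So we have

\begin{cor}
Let $\Om$ be a smooth bounded convex domain with positive curvature, symmetric with respect to two
orthogonal lines. Then $(P_{\la,p})$ has exactly one solution for all $p>1$ and $\la\ge0$.
\end{cor}

One expects uniqueness among all solutions in every convex domain. For $\la>0$ we do not prove this,
since we cannot exclude solutions with an interior local minimum.

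The idea of the proof is to vary the domain together with the solution. This leads to a quadratic form
$Q$ whose kernel contains $u_{x_1}$ and $u_{x_2}$. In Section 2 we show that the kernel contains
nothing else when $Q$ has index one. This is the main new step, and it replaces scaling. It rests on
an identity written in the coordinates given by the direction of $\nabla u$ and by the $P$-function
of Payne and Sperb \cite{S}. The nodal argument which produces these coordinates is related to
\cite{CC}, and the identity has radial relatives in \cite{ET}.

In Section 3 we prove Theorem \ref{t:main} by continuation in the domain and by solving a Minkowski
problem. This problem was introduced for $\la=0$ in \cite{BCDT} and \cite{CLPZZ}, after \cite{J} and
\cite{CoF}. In Section 4 we prove Theorem \ref{t:all}. As in \cite{BCDT} and \cite{CLPZZ}, which
follow G\'alvez and Mira \cite{GM}, \cite{M}, we compare a solution with a family of model solutions.
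For $\la=0$ the family comes from scaling, while here it has to be constructed.

\section{A nondegeneracy result}

We set $f(s)=s^p-\la s$, $F(s)=\int_0^sf$, $s_*=\la^{1/(p-1)}$ and
$$
I(w)=\int\Big(\frac{|\nabla w|^2+\la w^2}{2}-\frac{w_+^{p+1}}{p+1}\Big),\qquad
E(\Om)=\inf_{w\in H^1_0(\Om),\,w_+\not\equiv0}\ \max_{t>0}I(tw).
$$
The solutions of $(P_{\la,p})$ are the nonzero critical points of $I$, and the least energy solutions
are those with $I(u)=E(\Om)$. Solutions are analytic in $\Om$.

We recall two standard facts on a nontrivial solution $w$ of a linear equation $\Delta w+cw=0$ with
$c$ bounded and analytic in $\Om$. At an interior \emph{singular zero}, that is a point where $w=0$
and $\nabla w=0$, the leading Taylor term of $w$ is a homogeneous harmonic polynomial of degree at
least $2$. Moreover $w$ and $\partial_\nu w$ cannot both vanish on a boundary arc.

Let $n(\theta)=(\cos\theta,\sin\theta)$, and let $^\perp$ denote the rotation by $\pi/2$. Integrals
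in $d\theta$ are over $\R/2\pi\mathbb Z$. Fix $0<\delta<\min\{1,p-1\}$. An \emph{oval} is a bounded
convex domain whose support function $h(\theta)$ is of class $C^{4,\delta}$ and satisfies
$\rho:=h+h''>0$. Its boundary is parametrized by $x(\theta)=hn+h'n^\perp$, with $x'=\rho n^\perp$. We
regard functions on the boundary as functions of $\theta$.

Let $u$ be a solution in an oval, so that $u\in C^{3,\delta}(\bar\Om)$. We write
$$
g=|\nabla u|,\qquad \nabla u=-g\,n(\theta)\ \hbox{ where }g\ne0,\qquad P=\tfrac12g^2+F(u).
$$
On $\partial\Om$ we have $g>0$, the two meanings of $\theta$ agree, and we put $P_0=\frac12g^2$.
Differentiating $\nabla u=-gn$ along $\partial\Om$, where $\Delta u=0$, gives
\begin{equation}\label{bdry}
\begin{gathered}
\rho D^2u(n,n)=g,\qquad \rho D^2u(n,n^\perp)=-g',\\
\rho\,\partial_\nu g=-g,\qquad\rho\,\partial_\nu\theta=g'/g,\qquad\rho\,\partial_\nu P=-g^2 .
\end{gathered}
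\end{equation}
The \emph{flux} of $u$ is the positive function $\mu=g^2\rho\in C^{2,\delta}$. The Pohozaev
identities read
\begin{equation}\label{poh}
\int\mu\,n\,d\theta=0,\qquad\int h\mu\,d\theta=4\int_\Om F(u).
\end{equation}
On the space $\mathcal V$ of the functions in $H^1(\Om)$ with trace in $H^1(\partial\Om)$ we define
$$
Q(\varphi)=\int_\Om\big(|\nabla\varphi|^2-f'(u)\varphi^2\big)+\int P_0(\eta'^2+\eta^2)\,d\theta,
\qquad\eta=\frac{\varphi}{g}\Big|_{\partial\Om}.
$$
Note that $Q(u)=-(p-1)\int_\Om u^{p+1}<0$. The first lemma explains the meaning of $Q$.

\begin{lem}\label{l:var}
Let $\eta\in C^{4,\delta}$ and let $\Om_\tau$ have support function $h+\tau\eta$, with $|\tau|$
small. Let $W\in C^{3,\delta}(\bar\Om;\R^2)$ equal $\eta n+\eta'n^\perp$ on $\partial\Om$, and set
$\mathcal I(\tau,w)=I(w\circ(\mathrm{id}+\tau W)^{-1})$ for $w\in H^1_0(\Om)$. Then
$\partial_\tau\mathcal I(0,u)=-\frac12\int\eta\mu\,d\theta$, and the Hessian of $\mathcal I$ at
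$(0,u)$ is the form $(\tau,\psi)\mapsto Q(\psi-\tau W\cdot\nabla u)$.

Moreover, for $\psi\in H^1_0(\Om)$ the $C^2$ function
$\bar E(\tau)=\max_{t>0}\mathcal I(\tau,t(u+\tau\psi))$ satisfies $\bar E(\tau)\ge E(\Om_\tau)$,
$\bar E(0)=I(u)$ and
\begin{equation}\label{Ebar}
\bar E'(0)=-\frac12\int\eta\mu\,d\theta,\qquad
\bar E''(0)=\max_{t\in\R}Q(\psi-W\cdot\nabla u+tu).
\end{equation}
\end{lem}

\begin{proof}
The map $\mathrm{id}+\tau W$ sends $\Om$ onto $\Om_\tau$, and $\mathcal I$ is $C^2$. By density and
homogeneity it suffices to consider the direction $(1,\psi)$ with $\psi\in C_c^\infty(\Om)$. Let
$u_\tau=(u+\tau\psi)\circ(\mathrm{id}+\tau W)^{-1}$ and
$\varphi=\partial_\tau u_\tau|_{\tau=0}=\psi-W\cdot\nabla u$. Then $\varphi=g\eta$ on $\partial\Om$,
and with obvious notation
$$
\frac{d}{d\tau}I(u_\tau)=\int_{\Om_\tau}\big(-\Delta u_\tau-f(u_\tau)\big)\partial_\tau u_\tau
-\frac12\int g_\tau^2\rho_\tau\,\eta\,d\theta .
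$$
At $\tau=0$ we have $\partial_\tau\rho_\tau=\eta+\eta''$ and, by \eqref{bdry},
$\partial_\tau g_\tau=-\partial_\nu\varphi+(g'\eta'-g\eta)/\rho$. Hence
$$
\partial_\tau(g_\tau^2\rho_\tau)=(g^2\eta')'-g^2\eta-2g\rho\,\partial_\nu\varphi .
$$
The second derivative of $I(u_\tau)$ at $0$ is therefore
$$
\int_\Om\varphi L\varphi+\int_{\partial\Om}\varphi\,\partial_\nu\varphi
+\int P_0(\eta'^2+\eta^2)\,d\theta=Q(\varphi).
$$
Finally \eqref{Ebar} follows because $t=1$ is a nondegenerate maximum of $t\mapsto I(tu)$.
\end{proof}

The form $Q$ is closed and bounded below in $L^2(\Om)$, and $\mathcal V$ embeds compactly. Let
$\Lambda_1\le\Lambda_2\le\cdots$ be its eigenvalues, so that $\Lambda_1<0$. By elliptic regularity,
$\ker Q$ consists of the functions $\varphi\in C^2(\bar\Om)$ such that
\begin{equation}\label{ker}
L\varphi=0\ \hbox{ in }\Om,\qquad(P_0\eta')'-P_0\eta=g\rho\,\partial_\nu\varphi\ \hbox{ on }\partial\Om .
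\end{equation}
By \eqref{bdry} it contains $u_{x_1}$ and $u_{x_2}$.

We write $(\Om,u)\in\G$ if $\Om$ is an oval, $u$ is a solution in $\Om$ and $\Lambda_2\ge0$. Since
$Q(u)<0$, the last condition means that $Q\ge0$ on the $Q$-orthogonal complement of $u$. So in $\G$
we have
\begin{equation}\label{null}
Q(\varphi,u)=0\ \Longrightarrow\ Q(\varphi)\ge0,\ \hbox{ with equality only if }\varphi\in\ker Q .
\end{equation}
The goal of this section is the following result.

\begin{pro}\label{p:key}
If $(\Om,u)\in\G$, then $\ker Q$ is spanned by $u_{x_1}$ and $u_{x_2}$.
\end{pro}

We need two lemmas. Let $M=\max u$.

\begin{lem}\label{l:coord}
Let $(\Om,u)\in\G$. Then\\
\textbf{i.} No nonzero element of $\ker Q$ has a singular zero in $\Om$.\\
\textbf{ii.} $u$ has only one critical point $x_0$, which is nondegenerate, and $P>0$ in $\bar\Om$.
The map $x\mapsto(P,\theta)$ is a diffeomorphism from $\bar\Om\setminus\{x_0\}$ onto
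$\{P_0(\theta)\le P<F(M)\}$.\\
\textbf{iii.} In these coordinates $x_\theta\cdot n^\perp=g\,u_P$. If $\varphi=g\phi\in\ker Q$ and
$\zeta=g^4\phi_P$, then
\begin{align}
\zeta_P+\phi_{\theta\theta}+\phi&=0&&\hbox{in }\Om\setminus\{x_0\},\label{jac}\\
\zeta-P_0'\phi_\theta&=-(P_0\eta')'-P_0\eta&&\hbox{on }\partial\Om.\label{jacb}
\end{align}
\end{lem}

\begin{proof}
\textbf{i.} Let $0\ne\varphi\in\ker Q$. Suppose that $\{\varphi\ne0\}$ has three components in
$\bar\Om$. The restrictions of $\varphi$ to two of them, extended by zero, span a plane in
$\mathcal V$ on which $Q$ vanishes. By \eqref{null} this plane contains a nonzero element of $\ker Q$.
That element vanishes on the third component, which is impossible. So there are at most two
components. At a singular zero there would start four segments on which $\varphi$ has alternating
signs, and the Jordan curve theorem would give at least three components.

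\textbf{ii.} Apply i. to the functions $b\cdot\nabla u$, $b\in\R^2\setminus\{0\}$. We find that the
critical points of $u$ are nondegenerate, and that $D^2u\,n^\perp\ne0$ at all other points. Now
\begin{equation}\label{conj}
g\nabla\theta=-D^2u\,n^\perp,\qquad
\nabla P=(D^2u-\Delta u\,\mathrm{Id})\nabla u=g^2(\nabla\theta)^\perp .
\end{equation}
So $P$ and $u$ have the same critical points. At each of them $D^2P=-\det(D^2u)\,\mathrm{Id}$, so
$\nabla P$ has index $+1$ there. Since $\partial_\nu P<0$, the Poincar\'e--Hopf theorem shows that
there is exactly one critical point $x_0$. It is the maximum point of $u$ and of $P$. The minimum of
$P$ is attained on $\partial\Om$, where $P=P_0>0$. The gradient lines of $P$ run from $\partial\Om$ to
$x_0$, and $\theta$ is constant on them by \eqref{conj}. This proves ii.

\textbf{iii.} By \eqref{conj} we have $x_\theta=-g^2x_P^\perp$, so
$x_\theta\cdot n^\perp=-g^2x_P\cdot n=gu_P$. Also
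$\mathrm{div}(g^2\nabla\theta)=\mathrm{div}(g^{-2}\nabla P)=0$. From $L(gn)=0$ we get
$Lg=-g|\nabla\theta|^2$, and thus
\begin{equation}\label{Lphi}
-gL(g\phi)=\mathrm{div}(g^2\nabla\phi)+g^2|\nabla\theta|^2\phi
=g^2|\nabla\theta|^2(\zeta_P+\phi_{\theta\theta}+\phi).
\end{equation}
This gives \eqref{jac}. By \eqref{bdry},
$g\rho\,\partial_\nu\varphi=-\zeta+P_0'\phi_\theta-2P_0\eta$ on $\partial\Om$, so \eqref{jacb}
follows from \eqref{ker}.
\end{proof}

The next lemma is the only place in this section where the precise form of $f$ matters. For $q>0$ let
$m(q)$ be the positive solution of $F(m)=q$. For $0\le s\le m(q)$ put
$$
\gamma(s,q)=\sqrt{2(q-F(s))},\qquad
K(s,q)=\int_0^s\Big(\kappa\gamma(\sigma,q)-\frac{F(\sigma)}{\gamma(\sigma,q)}\Big)d\sigma .
$$
Here the constant $\kappa$ is determined by the condition $K(M,F(M))=0$.

\begin{lem}\label{l:calc}
We have $-\frac12<\kappa\le\frac1{p+1}$, and
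$$
\Theta:=\gamma^4K_{qq}+K\ge0\qquad\hbox{for }\ 0<q\le F(M),\ \ 0\le s<m(q).
$$
\end{lem}

\begin{proof}
We use $\gamma_s=-f/\gamma$ and $\gamma_q=1/\gamma$. An integration by parts gives
$\int_0^s\gamma=s\gamma+\int_0^s\sigma f/\gamma$. The bounds on $\kappa$ follow from this identity,
from $(p+1)F\le\sigma f$ and from $F/\gamma+\gamma/2=q/\gamma>0$. The same identity gives
\begin{equation}\label{KN}
K=\kappa s\gamma+\int_0^s\frac N\gamma\,d\sigma,\qquad N(s)=\kappa sf-F=s^2(c_0-c_1s^{p-1}),
\end{equation}
where $c_0=(\frac12-\kappa)\la\ge0$ and $c_1=\frac1{p+1}-\kappa\ge0$. A direct computation shows that
$$
\Theta(0,q)=0,\qquad\partial_s\Big(\frac{\Theta}{\gamma^4}\Big)=\frac{4D}{\gamma^6},
\qquad\hbox{where}\quad D=fK-F\gamma=\gamma N+f\int_0^s\frac N\gamma\,d\sigma .
$$
So it is enough to prove that $D\ge0$. If $\la=0$, then $\kappa=\frac1{p+1}$ and $N=D=0$. Let
$\la>0$.

We first claim that $K(m,q)\ge0$ for $m=m(q)\le M$. Substituting $\sigma=mt$ in \eqref{KN}, we get
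\begin{equation}\label{K0}
\begin{gathered}
K(m,q)=m^2\int_0^1t^2\big(c_0-c_1(mt)^{p-1}\big)\,\omega_m(t)\,dt,\\
\omega_m(t)=\big[(1-t^2)(m^{p-1}\vartheta(t)-\la)\big]^{-1/2},\qquad
\vartheta(t)=\frac2{p+1}\,\frac{1-t^{p+1}}{1-t^2}.
\end{gathered}
\end{equation}
The function $\vartheta$ is increasing, being the mean of $y^{(p-1)/2}$ over $[t^2,1]$. Hence
$\omega_m/\omega_M$ is positive and nonincreasing in $t$. The function $t^2(c_0-c_1(Mt)^{p-1})$
changes sign once, from $+$ to $-$, and its integral against $\omega_M$ is zero. So its integral
against $\omega_m$ is nonnegative. Replacing $(Mt)^{p-1}$ by $(mt)^{p-1}$ increases the integral, and
the claim follows.

Next, the function
$$
Z_0(s)=\frac{F}{sf}=\frac1{p+1}+\frac{p-1}{2(p+1)}\,\frac{\la}{\la-s^{p-1}}
$$
is increasing on $(0,s_*)$ and on $(s_*,\infty)$. Thus $(F/f)'\ge Z_0$, and for $s\ne s_*$
\begin{equation}\label{Df}
\partial_s(D/f)=\gamma\big(\kappa-(F/f)'\big)\le\gamma(\kappa-Z_0).
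\end{equation}
Three cases may occur.

\noindent{\bf Case 1.} $s<s_*$. On $(0,s_*)$ we have $Z_0\ge\frac12>\kappa$, so $D/f$ decreases from
its limit $0$ at the origin. Since $f<0$, we get $D\ge0$.

\noindent{\bf Case 2.} $s\ge s_*$ and $N(s)\ge0$. Then $N\ge0$ on $[0,s]$ and $f(s)\ge0$, so $D\ge0$.

\noindent{\bf Case 3.} $s\ge s_*$ and $N(s)<0$. Then $s>s_*$, because $N(s_*)=-F(s_*)>0$. On $[s,m]$
we have $N<0$, that is $Z_0>\kappa$. By \eqref{Df}, $D/f$ decreases on $[s,m]$ to the value
$K(m,q)\ge0$. So $D\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:key}]
Suppose that $\varphi=g\phi\in\ker Q$ is not a combination of $u_{x_1}$ and $u_{x_2}$. We take
$x_0=0$.

\noindent{\bf Step 1:} $\int\eta\mu\,d\theta>0$, after changing the sign of $\varphi$ if necessary.

Suppose that $\phi_P=0$ at a point of $\Om\setminus\{0\}$. Choose $b\in\R^2$ so that $b\cdot n$ and
its $\theta$-derivative agree there with $\phi$ and $\phi_\theta$. Then
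$\varphi+b\cdot\nabla u=g(\phi-b\cdot n)$ has a singular zero, against Lemma \ref{l:coord}. So we may
assume that $\phi_P<0$ in $\Om\setminus\{0\}$.

Since $\eta'=\phi_\theta+P_0'\phi_P$ on $\partial\Om$, \eqref{jacb} can be written as
$$
P_0(\eta''+\eta)=-(g^4+P_0'^2)\,\phi_P\ge0 .
$$
So $\eta$ is the support function of a compact convex set, and $\eta\ge b\cdot n$ for any point $b$
of this set. If $\eta\equiv b\cdot n$, then by \eqref{ker} the function $\varphi+b\cdot\nabla u$ has
zero Cauchy data on $\partial\Om$, so it vanishes identically. This is excluded. By \eqref{poh},
$\int\eta\mu=\int(\eta-b\cdot n)\mu>0$.

\noindent{\bf Step 2:} a test function.

The $\R^2$-valued form $P\,dx-\nabla u\,du$ is closed, by \eqref{conj}. Let $Z$ be its primitive with
$Z(0)=0$. Put $c_\pm=\frac12\pm\kappa$ and
$$
V=c_+Z+c_-Px,\qquad\chi=V\cdot n-K(u,P).
$$
Note that $g=\gamma(u,P)$ and $0<P\le F(M)$. We have $dV=P\,dx+c_+g\,n\,du+c_-x\,dP$ and
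$n\cdot dx=-du/g$. Hence $n\cdot dV=K_s\,du+c_-(x\cdot n)\,dP$, and so
\begin{equation}\label{chi1}
\chi_P=c_-\,x\cdot n-K_q,\qquad\chi_\theta=V\cdot n^\perp .
\end{equation}
We differentiate again, using $K_{sq}=\kappa/g+F/g^3$ and $x_\theta\cdot n^\perp=gu_P$. This gives
$$
\chi_{PP}=-\frac{Pu_P}{g^3}-K_{qq},\qquad\chi_{\theta\theta}+\chi=Pg\,u_P-K .
$$
Therefore $g^4\chi_{PP}+\chi_{\theta\theta}+\chi=-\Theta(u,P)$. Together with \eqref{jac}, this yields
\begin{equation}\label{div}
X_P+Y_\theta=-\Theta\,\phi_P\ge0,
\end{equation}
where
$$
X=\zeta\chi_P+\phi\chi-\phi_\theta\chi_\theta,\qquad Y=\chi_P\phi_\theta+\phi_P\chi_\theta .
$$
Integrating over $\{P_0(\theta)<P<F(M)-r^2\}$, for small $r>0$, we obtain
\begin{equation}\label{ineq}
\int_{\partial\Om}(X-P_0'Y)\,d\theta\le\int_{\{P=F(M)-r^2\}}X\,d\theta .
\end{equation}

\noindent{\bf Step 3:} the right hand side of \eqref{ineq} tends to $0$ as $r\to0$.

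By \eqref{jac} it equals $\int(\zeta\chi_P-\chi\zeta_P)\,d\theta$. Near the origin $\nabla u$ is a
smooth coordinate, and $P$ has a nondegenerate maximum. Hence, with $r=(F(M)-P)^{1/2}$, the point $x$
and the ratio $g/r$ are smooth functions of $(r,\theta)$ up to $r=0$, and $g/r>0$. Since
$\partial_P=-\frac1{2r}\partial_r$, it follows that $\zeta=r\hat\zeta$ with $\hat\zeta$ smooth.

Taking $\gamma$ as the variable of integration, we have
$$
K(u,P)=K(m(P),P)-\int_0^g\frac{c_+\gamma^2-P}{f(m(P-\gamma^2/2))}\,d\gamma .
$$
By \eqref{K0} and $f(M)>0$, this is smooth in $(r,\theta)$. It vanishes at $r=0$ by the choice of
$\kappa$, and so does $V$. Thus $\chi=r\hat\chi$ with $\hat\chi$ smooth, and
$$
\zeta\chi_P-\chi\zeta_P=-\frac r2\big(\hat\zeta\hat\chi_r-\hat\chi\hat\zeta_r\big)\to0 .
$$

\noindent{\bf Step 4:} the contradiction.

On $\partial\Om$ we have $K=K_q=0$, $x\cdot n=h$ and $x\cdot n^\perp=h'$. By \eqref{chi1} and
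\eqref{jacb},
\begin{align*}
X-P_0'Y&=\chi_P(\zeta-P_0'\phi_\theta)+\eta\chi-\eta'\chi_\theta\\
&=-c_-(hP_0\eta')'+c_+\big(\eta\,Z\cdot n-\eta'Z\cdot n^\perp\big).
\end{align*}
Along $\partial\Om$ we have $Z'=P_0\rho\,n^\perp=\frac12\mu\,n^\perp$. So the left hand side of
\eqref{ineq} equals $\frac12c_+\int\eta\mu\,d\theta$. It is positive by Step 1 and Lemma
\ref{l:calc}, and this contradicts Step 3.
\end{proof}

\begin{cor}\label{c:nd}
If $(\Om,u)\in\G$, then $\Lambda_1<0=\Lambda_2=\Lambda_3<\Lambda_4$, and $u$ is nondegenerate.
\end{cor}

\begin{proof}
The first statement is Proposition \ref{p:key}. If $\varphi\in H^1_0(\Om)$ and $L\varphi=0$, then
$Q(\varphi)=Q(\varphi,u)=0$. By \eqref{null}, $\varphi=b\cdot\nabla u$ for some $b\in\R^2$. Since
$\varphi=0$ on $\partial\Om$, we get $b=0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We first treat ovals. On bounded convex domains $E$ is decreasing under inclusion and continuous under
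dilations. Hence it is continuous for the Hausdorff distance. Call a function $\mu(\theta)$
\emph{admissible} if $\mu\in C^{2,\delta}$, $\mu>0$ and $\int\mu\,n\,d\theta=0$.

\begin{lem}\label{l:mink}
Let $\mu$ be admissible. The functional
$$
\mathcal F_\mu(\Om)=E(\Om)+\frac12\int h_\Om\,\mu\,d\theta
$$
attains its minimum among bounded convex domains. If $\Om$ is a minimizer and $u$ is any least energy
solution in $\Om$, then $(\Om,u)\in\G$ and $u$ has flux $\mu$.
\end{lem}

\begin{proof}
The functional is invariant under translations. We have
$\int h_\Om\mu\ge c\,\mathrm{diam}\,\Om$, and $E(\Om)\to\infty$ as $|\Om|\to0$ by the Sobolev
inequality. So a minimizer exists by the Blaschke selection theorem.

Since $\Om$ is convex, $u\in H^2(\Om)$ by \cite[Theorem 3.2.1.2]{Gr}, and $u$ is Lipschitz by a
barrier argument. Let $W$ be a smooth vector field on $\R^2$, and let $\Om_\tau$ be the convex hull of
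$(\mathrm{id}+\tau W)(\Om)$. Using $u\circ(\mathrm{id}+\tau W)^{-1}$ as a test function and the
Rellich identity, we get
$$
E(\Om_\tau)\le E(\Om)-\frac\tau2\int_{\partial\Om}g^2\,W\cdot\nu\,d\ell+o(\tau).
$$
For all but countably many $\theta$, the maximum of $x\cdot n(\theta)$ on $\bar\Om$ is attained at a
single point $x(\theta)$. For these $\theta$ we have
$h_{\Om_\tau}=h_\Om+\tau W(x(\theta))\cdot n+o(\tau)$, and the difference quotients are uniformly
bounded. Since $\tau$ can have either sign, minimality gives
$$
\int_{\partial\Om}g^2\,W\cdot\nu\,d\ell=\int W(x(\theta))\cdot n\,\mu\,d\theta
\qquad\hbox{for all }W.
$$
A corner would produce an atom on the right hand side, so $\partial\Om$ is $C^1$. The identity then
says that $g^2d\ell=\mu\,d\theta$ along $\partial\Om$. As $g$ is bounded, the normal angle is a
Lipschitz function of the arclength, so $\partial\Om$ is $C^{1,1}$. Hence
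$u\in C^{1,\delta}(\bar\Om)$, and $g>0$ on $\partial\Om$ by the Hopf lemma. The curvature
$g^2/\mu(\theta)$ is then positive and of class $C^\delta$. Two applications of the Schauder estimates
show that $\Om$ is an oval. The flux of $u$ is $\mu$.

Now use the variations of Lemma \ref{l:var}. The function
$\bar E(\tau)+\frac\tau2\int\eta\mu$ has a minimum at $\tau=0$, so $\bar E''(0)\ge0$. The functions
$\psi-W\cdot\nabla u$ are dense in $\mathcal V$. So \eqref{Ebar} gives
$\max_tQ(\varphi+tu)\ge0$ for all $\varphi\in\mathcal V$, which means $\Lambda_2\ge0$.
\end{proof}

\begin{lem}\label{l:cont}
Every oval $\Om$ carries exactly one solution $u_\Om$ with $(\Om,u_\Om)\in\G$. Let $\Om_\tau$,
$0\le\tau\le1$, be ovals with support functions $h_\tau=h_0+\tau\eta$, and let $\mu_\tau$ be the flux
of $u_{\Om_\tau}$. Then $e(\tau)=I(u_{\Om_\tau})$ satisfies
$$
e'=-\frac12\int\eta\mu_\tau\,d\theta,\qquad e''\ge0,
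$$
and $e''>0$ unless $\eta=b\cdot n$ for some $b\in\R^2$.
\end{lem}

\begin{proof}
Any two ovals are joined by such a segment, and we may assume that both contain the origin. Let
$(\Om_0,u_0)\in\G$. By Corollary \ref{c:nd} and the implicit function theorem, $u_0$ extends uniquely
to a local $C^1$ branch of solutions $u_\tau$. After pulling back to $\Om_0$, the branch is continuous
in $C^2(\bar\Om_0)$, so the eigenvalues $\Lambda_k$ are continuous in $\tau$. For small $\tau$ we thus
have $\Lambda_1<0<\Lambda_4$, while $0$ is an eigenvalue of multiplicity at least two. Hence
$\Lambda_2=0$, and the branch stays in $\G$.

By Lemma \ref{l:var} and \eqref{poh}, the energy $e(\tau)=I(u_\tau)$ satisfies
$$
|e'|=\frac12\Big|\int\eta\mu_\tau\Big|\le C\int h_\tau\mu_\tau=4C\int F(u_\tau)\le C'e .
$$
So $e$ is bounded above, and it is bounded below by $E(\Om_\tau)$. By elliptic estimates the branch is
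precompact in $C^2$, and its limit points belong to $\G$. Therefore it extends to all of $[0,1]$.

The continuation is unique and reversible. So the number of solutions in $\G$ is the same for all
ovals. It is at least one by Lemma \ref{l:mink}. It is at most one because in a disc all solutions are
radial \cite{GNN}, and the radial solution is unique (\cite{K} for $\la>0$, \cite{GNN} for $\la=0$).

Finally, differentiate the equation $\partial_w\mathcal I=0$ along the branch. Lemma \ref{l:var} gives
$e''=Q(\varphi)$, where $\varphi$ has boundary values $g\eta$ and is $Q$-orthogonal to $H^1_0$, in
particular to $u_\tau$. We conclude by \eqref{null} and Proposition \ref{p:key}.
\end{proof}

\begin{pro}\label{p:oval}
\textbf{i.} In an oval $\Om$, the only least energy solution is $u_\Om$.\\
\textbf{ii.} Every admissible $\mu$ is the flux of $u_\Om$ for exactly one oval $\Om$ up to
translations, and this oval minimizes $\mathcal F_\mu$.\\
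\textbf{iii.} On bounded convex domains, $E$ is a convex function of the support function.
\end{pro}

\begin{proof}
Let $\Om$ be an oval and let $\mu$ be the flux of $u_\Om$. Let $\Om'$ minimize $\mathcal F_\mu$. By
Lemma \ref{l:mink}, $\Om'$ is an oval and $u_{\Om'}$ also has flux $\mu$. Along the segment from $\Om$
to $\Om'$ we get $e'(0)=e'(1)$. By Lemma \ref{l:cont}, $\Om'$ is a translate of $\Om$.

Thus $\Om$ itself minimizes $\mathcal F_\mu$. By Lemma \ref{l:mink}, every least energy solution in
$\Om$ belongs to $\G$, and so it equals $u_\Om$. This proves i. and the uniqueness in ii., while the
existence in ii. is Lemma \ref{l:mink}. For ovals, iii. follows from i. and Lemma \ref{l:cont}. The
general case follows by approximation.
\end{proof}

We now turn to convexity. We use the constant rank theorem of \cite{CF} and \cite{KL}: \emph{if $v$ is
a smooth convex solution of $\Delta v=b(v,\nabla v)$ in a planar domain, and if $b>0$ and
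$\partial_v^2(1/b)\ge0$ along the solution, then $D^2v$ has constant rank.} Put $\beta=(p-1)/2$.

\begin{lem}\label{l:rank}
Let $u$ be a solution in a bounded convex domain. If $P\ge0$ and $v=u^{-\beta}$ is convex, then
$D^2v>0$.
\end{lem}

\begin{proof}
We have
$$
\Delta v=b(v,\nabla v):=\frac{\beta+(1+\beta^{-1})|\nabla v|^2-\beta\la v^2}{v}
=\beta u^{-\beta-2}\big((p+1)P+\beta\la u^2\big).
$$
The last expression is positive, because $P>0$ when $\la=0$. Moreover $1/b$ has the form
$v/(A-\beta\la v^2)$ with $A>0$ independent of $v$, and this is convex in $v$ where it is positive. So
$D^2v$ has constant rank. Since $v\to\infty$ at the boundary, $v-\varepsilon|x|^2$ has an interior
minimum point, and there the rank is $2$.
\end{proof}

\begin{lem}\label{l:conv}
If $\Om$ is an oval, then $D^2(u_\Om^{-\beta})>0$ in $\Om$.
\end{lem}

\begin{proof}
We let $\la$ vary in $[0,\infty)$. By uniqueness and compactness, $u=u_\Om$ depends continuously on
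$\la$ in $C^2(\bar\Om)$. By Lemma \ref{l:coord} we always have $P>0$. Let $\mathcal T$ be the set of
$\la$ for which the statement holds. By Lemma \ref{l:rank}, $\mathcal T$ is closed. It contains $0$,
by Lemma \ref{l:rank} and Lin's theorem that $u^{-\beta}$ is convex for the least energy solution of
$(P_{0,p})$ in a convex planar domain (\cite[Theorem 2]{L}).

The matrix $D^2(u^{-\beta})$ is a positive multiple of $(\beta+1)\nabla u\otimes\nabla u-uD^2u$. Near
$\partial\Om$, in the frame $(n,n^\perp)$, the latter has diagonal entries $(\beta+1)g^2+O(u)$ and
$u(g/\rho+o(1))$, and off-diagonal entries $O(u)$. So it is positive definite in a boundary strip,
locally uniformly in $\la$. Hence $\mathcal T$ is open, and $\mathcal T=[0,\infty)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
The curvature of $\partial\Om$ may now vanish, but it is positive on some open arc $\Gamma$. Let
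$\eta$ be smooth, with compact support in the interval of the normal angles of $\Gamma$. For small
$|\tau|$, $h+\tau\eta$ is the support function of a convex domain $\Om_\tau$. Lemma \ref{l:var} holds
with the same proof, with $W=0$ on $\partial\Om\setminus\Gamma$.

Let $u$ be a least energy solution. By Proposition \ref{p:oval}, $E(\Om_\tau)$ is convex in $\tau$.
It lies below $\bar E(\tau)$, with equality at $\tau=0$. Therefore it is differentiable at $0$, and
$$
\frac{d}{d\tau}E(\Om_\tau)\Big|_{\tau=0}=-\frac12\int_\Gamma g^2\eta\,d\ell,\qquad\bar E''(0)\ge0 .
$$
The first relation shows that all least energy solutions have the same normal derivative on $\Gamma$.
By unique continuation they coincide. This proves i.

Let $\varphi\in H^1_0(\Om)$ satisfy $L\varphi=0$, and take $\psi=k\varphi$ with $k\in\R$. By
\eqref{Ebar},
$$
0\le\bar E''(0)=2k\int_\Gamma g\,\eta\,\partial_\nu\varphi\,d\ell+C,
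$$
where $C$ does not depend on $k$. So the integral vanishes for every $\eta$. Hence
$\partial_\nu\varphi=0$ on $\Gamma$, and $\varphi\equiv0$. This proves ii.

Finally, let $\Om_j$ be ovals converging to $\Om$. Since $E(\Om_j)\to E(\Om)$, a subsequence of
$u_{\Om_j}$ converges in $C^2_{loc}(\Om)$ to a least energy solution in $\Om$, that is to $u$. By
Lemmas \ref{l:coord} and \ref{l:conv}, $P\ge0$ and $u^{-\beta}$ is convex. Then iii. follows from
Lemma \ref{l:rank}.
\end{proof}

\section{Proof of Theorem \ref{t:all}}

The \emph{jet} of $u$ at $x$ is $ju(x)=(u(x),\nabla u(x))$. It belongs to
$\mathcal J=([0,\infty)\times\R^2)\setminus\{(0,0)\}$. We will fill $\mathcal J$ with nested surfaces
made of the jets of model solutions.

We begin with radial models. For $a>s_*$ let $U_a(r)$ be the radial solution of $-\Delta U=f(U)$ with
$U_a(0)=a$. Let $(0,R_a)$ be the largest interval on which $U_a>0>U_a'$, and let $b(a)$ be the limit
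of $U_a$ at $R_a$. For $b(a)<s<a$ let $g_a(s)$ be the value of $-U_a'$ where $U_a=s$. If $b(a)>0$,
then $R_a<\infty$, since a solution converging to $s_*>0$ oscillates. In that case $U_a'(R_a)=0$ and
$b(a)<s_*$. The next lemma uses classical arguments from \cite{PS} and \cite{K}.

\begin{lem}\label{l:rad}
We have $\partial_ag_a(s)>0$ for $b(a)<s<a$, and $b'(a)<0$ whenever $b(a)>0$.
\end{lem}

\begin{proof}
Write $U=U_a$, $R=R_a$, $g=-U'$, $\varphi=\partial_aU$ and $\phi=\varphi/g$, all as functions of $r$.
At a fixed level $s$ we have $\partial_ar=\phi$ and $\partial_ag=-g\phi'$. By \eqref{Lphi},
$(rg^2\phi')'=-g^2\phi/r$. Differentiating the identity $r^2g^2=2\int_s^ar^2f\,d\sigma$ with respect
to $a$, we get
$$
\Pi(r):=\int_0^rf(U)\varphi\,t\,dt=\tfrac12rg^2(\phi-r\phi').
$$
Up to and including the first zero $r_1$ of $\phi$, if there is one, we have $\phi'<0$ and $\Pi>0$.
After $r_1$, as long as $\Pi>0$, the function $\phi/r$ decreases, so $\phi'<\phi/r<0$.

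Suppose that $\Pi$ has a first zero $r_0\in(r_1,R)$. Then $\varphi(r_0)<0$ and $\Pi'(r_0)\le0$, so
$f(U)>0$ on $[0,r_0)$. There $U^p/f(U)$ is nondecreasing in $r$, and $\varphi$ changes sign once, from
$+$ to $-$. Since $\Pi(r_0)=0$, Green's formula gives
$$
0\ge(p-1)\int_0^{r_0}U^p\varphi\,t\,dt=-rU^2(\varphi/U)'\big|_{r=r_0}.
$$
On the other hand $\varphi/U=(\phi/r)(rg/U)$. At $r_0$ we have $(\phi/r)'=0$, $\phi<0$ and
$(rg/U)'=rf(U)/U+rg^2/U^2>0$. So $(\varphi/U)'(r_0)<0$, a contradiction. Thus $\phi'<0$ on $(0,R)$,
which is the first statement.

Let $b(a)>0$. Then $g(R)=0>g'(R)$, $b'(a)=\varphi(R)$ and $\Pi(R)=\frac12R^2g'(R)\varphi(R)$. If
$\phi>0$ on $(0,R)$, then $\Pi(R)=\frac12R\int_0^Rg^2\phi\,dr/r>0$. Otherwise $\varphi<0$ and
$f(U)<0$ near $R$, so $\Pi$ increases there, and again $\Pi(R)>0$. Hence $\varphi(R)<0$.
\end{proof}

A \emph{model} is a function $\tilde u$ which is either $u_{\tilde\Om}$ for an oval $\tilde\Om$, or
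$U_a(|x|)$ restricted to $\{|x|\le R_a\}$. Its \emph{leaf} is the set of its jets. The level curves of
a model have positive curvature, by Lemma \ref{l:conv}. So we can write
$|\nabla\tilde u|=\tilde g(\tilde u,\theta)$, and we set $\tilde g(s,\theta)=0$ at the levels $s$ not
attained by $\tilde u$. A jet $(s,\xi)$, with $\xi=-|\xi|n(\theta)$, is \emph{inside} the leaf if
$|\xi|<\tilde g(s,\theta)$. It is \emph{outside} if it is neither inside nor on the leaf.

A leaf meets the axis $\xi=0$ at its \emph{top}, where $s>s_*$. For a radial model with $b(a)>0$ it
also meets the axis at its \emph{bottom}, where $s=b(a)<s_*$.

\begin{lem}\label{l:crit}
Let $u$ be a solution in an oval, with no local minimum point. Then its critical points are isolated.
Its local maxima have index $1$, and all its other critical points have index at most $0$. Critical
points with $u=s_*$ have negative index.

Let $0$ be a degenerate critical point with $s_0=u(0)\ne s_*$. In suitable axes
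$D^2u(0)=\mathrm{diag}(-f(s_0),0)$, and along the curve $\{u_{x_1}=0\}$ we have
\begin{equation}\label{curve}
u=s_0+cx_2^k+o(|x_2|^k),\qquad|\nabla u|^2=o(|x_2|^k),
\end{equation}
with $c\ne0$ and $k\ge3$. The index is $0$ exactly when $k$ is odd.
\end{lem}

\begin{proof}
A critical point with $u=s_*$ is a singular zero of $u-s_*$, so it is isolated and has negative index.
At any other degenerate critical point, $\Delta u\ne0$. So the Hessian has the stated form, and
$\{u_{x_1}=0\}$ is an analytic curve tangent to the $x_2$-axis.

Suppose that $u$ is constant along this curve. Then the curve consists of critical points, and by
analyticity it continues to a closed curve in $\Om$. If $s_0<s_*$, this closed curve consists of local
minima. If $s_0>s_*$, it encloses a local minimum. Both are excluded. So \eqref{curve} holds. The
index is then $0$ for odd $k$, and it is the sign of $-cf(s_0)$ for even $k$. The lemma follows.
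\end{proof}

\begin{lem}\label{l:touch}
Let $u$ be a solution in an oval $\Om$, with flux $\mu$ and no local minimum point. Suppose that
$ju(y)$ lies on the leaf of a model $\tilde u$, and that $u$ does not coincide with a translate of
$\tilde u$ on any open set.\\
\textbf{i.} If $y\in\Om$, then $ju$ is outside the leaf at points arbitrarily close to $y$.\\
\textbf{ii.} If $y\in\Om$ and $ju$ is never inside the leaf near $y$, then $y$ is a critical point of
$u$ of negative index.\\
\textbf{iii.} If $y$ is a local maximum of $u$, then four arcs start from $y$ along which $ju$ is, in
cyclic order, inside, outside, inside and outside.\\
\textbf{iv.} Let $y=x(\theta)\in\partial\Om$, and let $\tilde\mu$ be the flux of $\tilde u$. If $ju$ is
never outside near $y$, then $\tilde\mu(\theta)\le\mu(\theta)$. If $ju$ is never inside near $y$, then
$\tilde\mu(\theta)\ge\mu(\theta)$.
\end{lem}

\begin{proof}
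After translations, $y=0$ and $ju(0)=j\tilde u(0)$. In Cases 1 and 2 below, $w=u-\tilde u$ has a
singular zero at $0$, and we call $H$ its leading term, of degree $d\ge2$.

\noindent{\bf Case 1.} $y\in\Om$ and $\nabla u(0)\ne0$. Let $S(s,\xi)=|\xi|-\tilde g(s,\theta)$. Then
$S(j\tilde u)=0$ and $S_\xi\ne0$, so
$$
S(ju)=S_\xi(ju(0))\cdot\nabla H+O(|x|^d).
$$
The first term is a nonzero homogeneous harmonic polynomial of degree $d-1\ge1$. Hence $ju$ takes
values on both sides of the leaf.

\noindent{\bf Case 2.} $ju(0)=(s_0,0)$ is the top. Put $A=D^2u(0)$ and $B=D^2\tilde u(0)$. Then $B$ is
negative definite and $\mathrm{tr}A=\mathrm{tr}B=-f(s_0)$. Near the top the leaf is a graph
$s=\sigma(\xi)=s_0+\frac12B^{-1}\xi\cdot\xi+O(|\xi|^3)$. The jet $ju$ is outside where
$\Sigma=u-\sigma(\nabla u)$ is positive, and inside where it is negative. The quadratic part of
$\Sigma$ has Hessian $A-AB^{-1}A=AB^{-1}(B-A)$.
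\begin{itemize}
\item If $A=B$, then $d\ge3$ and $\nabla\sigma(\nabla\tilde u)=x+O(|x|^2)$. So
$\Sigma=(1-d)H+o(|x|^d)$, and we get the four arcs.
\item If $A\ne B$ and $\det A>0$, the Hessian of $\Sigma$ is indefinite, because $B-A$ is trace free.
Again we get the four arcs.
\item If $\det A<0$, the index is $-1$. Along the positive eigendirection of $A$ we have $u>s_0$, so
$\Sigma>0$.
\item If $\det A=0$, we use the axes of Lemma \ref{l:crit}. Since $\|B\|<f(s_0)$, we have $\Sigma>0$
on both halves of the $x_1$-axis. Along the curve \eqref{curve} we have $\Sigma\sim cx_2^k$. This
gives the four arcs at a local maximum, and it gives points inside when the index is $0$.
\end{itemize}

\noindent{\bf Case 3.} $ju(0)=(s_0,0)$ is the bottom. Then $\Delta u(0)>0$, so $0$ is not a local
maximum. It is not a local minimum either, so there are nearby points with $u<s_0$, and there $ju$ is
outside. If the index is $0$, then $u>s_0$ and $|\nabla u|^2=o(u-s_0)$ on one half of the curve
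\eqref{curve}. Since $\tilde g(s)^2\sim2|f(s_0)|(s-s_0)$ as $s\downarrow s_0$, the jet $ju$ is inside
there.

These three cases prove i., ii. and iii.

\noindent{\bf Case 4.} $y\in\partial\Om$. Under either assumption of iv., $S(ju)$ has a local extremum
at $y$. So its tangential derivative vanishes, that is $g'=\tilde g_\theta$. By \eqref{bdry},
$$
\partial_\nu S(ju)=g\tilde g_s-\frac{g+g'^2/g}{\rho}.
$$
The same expression vanishes for $\tilde u$, with $\tilde\rho$ in place of $\rho$. Hence
$\partial_\nu S(ju)=(g+g'^2/g)(1/\tilde\rho-1/\rho)$. This is nonnegative at a local maximum and
nonpositive at a local minimum. Since $g=\tilde g$ at $y$, we obtain iv.
\end{proof}

\begin{lem}\label{l:fol}
Let $\mu$ be admissible. There are models $\tilde u_t$, $t>s_*$, and a continuous function
$\mathbf t:\mathcal J\to[s_*,\infty)$ with the following properties.\\
\textbf{i.} A jet $z$ is inside, on, or outside the leaf of $\tilde u_t$ according as
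$\mathbf t(z)<t$, $\mathbf t(z)=t$ or $\mathbf t(z)>t$. Moreover $\mathbf t(z)=s_*$ only for
$z=(s_*,0)$.\\
\textbf{ii.} For $t$ in a half line $(a_*,\infty)$, $\tilde u_t$ is the least energy solution in an
oval. Its flux $\mu_t$ is pointwise strictly increasing in $t$, and $\mu_{t_0}=\mu$ for some $t_0$.
The remaining leaves contain no jet of $\mathcal J$ with $s=0$.
\end{lem}

\begin{proof}
Extend $g_a(s)$ by continuity, and by zero outside $[b(a),a]$. The functions $b(a)$ and $g_a(s)$ are
continuous, by continuous dependence on initial data; near $s=0$ one also uses that $P$ decreases
along radial solutions. As $a\downarrow s_*$, the radial leaves shrink to the point $(s_*,0)$, because
they lie in $\{\frac12|\xi|^2+F(s)\le F(a)\}$. As $a\to\infty$, the functions
$a^{-1}U_a(a^{-\beta}r)$ converge to the radial solution for $\la=0$. So $g_a(s)\to\infty$ locally
uniformly in $s$, and $g_a(0)^2R_a\to\infty$.

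By Lemma \ref{l:rad}, the set of $a$ with $g_a(0)>0$ is a half line $(a_*,\infty)$. For these $a$,
$U_a$ is the unique solution in a disc, and its flux is the constant $g_a(0)^2R_a$. Conversely, by
Proposition \ref{p:oval} and rotation invariance, each positive constant is the flux of exactly one
disc. So $a\mapsto g_a(0)^2R_a$ is a continuous bijection from $(a_*,\infty)$ onto $(0,\infty)$, and it
is increasing.

Choose $a_*<a_-<t_0<a_+$ so that the flux of $U_{a_-}$ is smaller than $\min\mu$ and the flux of
$U_{a_+}$ is larger than $\max\mu$. For $t\notin(a_-,a_+)$ let $\tilde u_t=U_t$. On $[a_-,t_0]$ and on
$[t_0,a_+]$ let $\mu_t$ be affine in $t$, with $\mu_{t_0}=\mu$, and let $\tilde u_t$ be the least
energy solution with flux $\mu_t$. The estimates in Lemma \ref{l:mink} are uniform in $t$, and the
minimizer is unique up to translations. So the leaves depend continuously on $t$. This gives ii.

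We claim that the leaf of $\tilde u_{t'}$ is inside the leaf of $\tilde u_t$ whenever $t'<t$. Let
first $t'>a_*$. The claim is true for large $t$. Decrease $t$, and suppose that the two leaves first
meet at some $t>t'$. Then $j\tilde u_{t'}$ is nowhere outside the leaf of $\tilde u_t$. Since
$\mu_t>\mu_{t'}$, the two solutions are not translates, and we contradict i. or iv. of Lemma
\ref{l:touch}. For $t'\le a_*$ the claim follows from Lemma \ref{l:rad} if $t\le a_-$, and then by
transitivity for all $t$.

The conditions ``$z$ is inside'' and ``$z$ is outside'' the leaf of $\tilde u_t$ are open in $(z,t)$.
For fixed $z\ne(s_*,0)$, the first holds for large $t$ and the second holds for $t$ close to $s_*$.
So $z$ lies on exactly one leaf, and we call its parameter $\mathbf t(z)$. If $\la>0$ we also put
$\mathbf t(s_*,0)=s_*$. The same openness shows that $\mathbf t$ is continuous.
\end{proof}

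\begin{proof}[\bf Proof of Theorem \ref{t:all}]
Let $u$ be a solution with no local minimum point, and let $\mu$ be its flux. Suppose that $u$ is not
the least energy solution.

Then $u$ does not coincide on an open set with a translate of a model. Indeed, if the model is a least
energy solution, analyticity would force the two domains and the two solutions to be equal. The other
models extend to positive solutions in $\R^2$, which cannot vanish on $\partial\Om$.

So Lemma \ref{l:touch} applies to the continuous function $T=\mathbf t\circ ju$ on $\bar\Om$, where
$\mathbf t$ is given by Lemma \ref{l:fol}. The points where $T=s_*$ are isolated critical points of
$u$ of negative index. We obtain the following facts.
\begin{itemize}
\item[\bf a.] $T$ has no local maximum in $\Om$. Hence $\max T$ is attained on $\partial\Om$, and
$T\le t_0$ by iv. of Lemma \ref{l:touch}.
\item[\bf b.] At a local minimum of $T$ on $\partial\Om$ we have $T\ge t_0$, again by iv.
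\item[\bf c.] The set $\mathcal S$ of the local minima of $T$ in $\Om$ consists of critical points of
$u$ of negative index.
\end{itemize}
Let $\mathcal M$ be the set of the local maxima of $u$. By Lemma \ref{l:crit} and the Poincar\'e--Hopf
theorem,
\begin{equation}\label{count}
1\le\#\mathcal M-\#\mathcal S .
\end{equation}

At each $y\in\mathcal M$ there start two arcs on which $T<T(y)$, alternating with two arcs on which
$T>T(y)$. Each arc of the first kind lies in a component of $\{x\in\bar\Om:T(x)<T(y)\}$. On this
component $T$ attains its minimum, and by {\bf a.} and {\bf b.} it does so at a point of $\mathcal S$.
We join the arc to that point within the component. In this way $y$ defines an edge of a graph with
vertex set $\mathcal S$. By \eqref{count} the graph has more edges than vertices. So it contains a
cycle, possibly a loop.

Among the edges of this cycle, choose the one for which $T(y)$ is largest. The cycle gives a closed
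curve in $\{T\le T(y)\}$ which passes through $y$ exactly once, along the two arcs of the first kind.
The two arcs of the second kind do not meet this curve, and they leave $y$ on opposite sides of it. So
the winding numbers of the curve around them differ by one. Hence one of them lies in a bounded
component $\omega$ of the complement of the curve, and $\omega\subset\Om$. We have $T\le T(y)$ on
$\partial\omega$, and $T>T(y)$ somewhere in $\omega$. So $T$ has a local maximum in $\Om$, which
contradicts {\bf a.}
\end{proof}

\begin{rem}
At a local minimum of $u$ we have $u^{p-1}<\la$, so the assumption of Theorem \ref{t:all} is
automatic when $\la=0$. For $\la>0$, the jet at such a point is the bottom of a radial leaf, and $T$
may have a local maximum there. This is why the proof does not give uniqueness among all solutions.
\end{rem}

\end{document}
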